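\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Xs}{\mathcal X^\star}
\newcommand{\Gs}{\Gamma^\star}
\newcommand{\Gb}{\bm\Gamma}
\newcommand{\mus}{\mu^\star}
\newcommand{\nus}{\nu_{\mu^\star}}
\newcommand{\ls}{l^\star}
\newcommand{\hs}{h^\star}
\newcommand{\ws}{w^\star}
\newcommand{\zs}{z^\star}
\newcommand{\wb}{\bm w}
\newcommand{\zb}{\bm z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Eb}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
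\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of dimension conservation]{A short proof of dimension conservation for harmonic measures in products of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's theorem that the harmonic measure of a random walk with finite first moment on a product of two hyperbolic spaces is exact dimensional and satisfies dimension conservation. All the dimension formulas come from one lemma, proved with Fubini's theorem and the Borel--Cantelli lemma. No differentiation theorem is used, and the hypothesis of bounded growth at some scale is removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ and $\Gs$ be non-elementary hyperbolic groups, each carrying a left invariant hyperbolic metric quasi-isometric to a word metric. Consider a probability measure $\pi$ on $\Gamma\times\Gs$ with finite first moment whose marginals $\mu$ and $\mus$ are non-elementary, that is, their supports generate non-elementary subgroups. The $\pi$-random walk converges to a point of $\partial\Gamma\times\partial\Gs$, and the law $\nu_\pi$ of this point is the \textbf{harmonic measure}. Tanaka \cite{Tan24b} computed the local dimensions of $\nu_\pi$ and of its conditional measures. The purpose of this paper is to prove his formulas by a shorter and more elementary argument. We state them first for hyperbolic groups and then for groups of isometries.

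For a single factor, the formula ``dimension equals entropy over drift'' was established for free groups by Kaimanovich \cite{Kai98} and Ledrappier \cite{Led01}. In hyperbolic spaces, Le Prince \cite{LP07} proved the upper bound, Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM11} treated finitely supported symmetric walks on hyperbolic groups, and Tanaka \cite{Tan19} treated walks with finite first moment. Special cases of products appear in \cite{Vol21,Tan24a}. Formulas of the same type hold for affine iterated function systems \cite{Fen23}, for Furstenberg measures \cite{LL23}, and for contracting random diffeomorphisms of manifolds \cite{BRH26,Muk26}.

Write $h(\pi)$ and $h(\mus)$ for the asymptotic entropies, and $l$ and $\ls$ for the drifts of the two coordinates. Each boundary has the quasi-metric $e^{-(\cdot|\cdot)}$, and the product has the maximum of the two. A probability measure $\nu$ is \textbf{exact dimensional with dimension} $\alpha$ if
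\[
\lim_{r\to0}\frac{\log\nu(B(\zeta,r))}{\log r}=\alpha\quad\text{for $\nu$-almost every $\zeta$}.
\]
In this case $\alpha$ is also the Hausdorff dimension $\dim\nu$ (see \cite[Section 8.7]{Hei01}).

\begin{theorem}[{\cite[Theorem 1.1]{Tan24b}}]\label{Thm:product_intro}
In the above setting, if $l\ge\ls$, then $\nu_\pi$ is exact dimensional and
\[
\dim\nu_\pi=\frac{h(\pi)-h(\mus)}{l}+\frac{h(\mus)}{\ls}.
\]
\end{theorem}

Let $\nus$ be the second marginal of $\nu_\pi$, and let $\nu_\pi^\eta$ be the conditional measure of $\nu_\pi$ given that the second coordinate is $\eta$.

\begin{theorem}[{\cite[Theorem 1.2]{Tan24b}}]\label{Thm:cond_intro}
In the above setting, whichever drift is larger, $\nu_\pi^\eta$ is exact dimensional for $\nus$-almost every $\eta$, and
\[
\dim\nu_\pi^\eta=\frac{h(\pi)-h(\mus)}{l}.
\]
\end{theorem}

The marginal $\nus$ is exact dimensional with dimension $h(\mus)/\ls$. Hence for $l\ge\ls$ one has $\dim\nu_\pi=\dim\nu_\pi^\eta+\dim\nus$, which is \textbf{dimension conservation} in the sense of Furstenberg \cite{Fur08}.

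We turn to the general statements. Let $\X$ and $\Xs$ be proper roughly geodesic hyperbolic metric spaces, and give $\X\times\Xs$ the maximum metric. A countable group $G$ of isometries of a metric space with base point $o$ has \textbf{finite exponential growth} if for some $c>0$,
\begin{equation}\label{Eq:growth}
\#\{g\in G: d(o,go)\le r\}\le ce^{cr}\quad\text{for all $r\ge0$}.
\end{equation}
Non-elementary marginals have positive drifts (\cite[Section 7]{Kai00}, see also \cite{Gou22}). We need no other consequence of non-elementarity, so we take $l,\ls>0$ as the hypothesis. The \textbf{differential entropy} of the second factor is
\[
\hs=h(\partial\Xs,\mus):=\sum_{g\in\supp\mus}\mus(g)\int_{\partial\Xs}\log\frac{dg\nus}{d\nus}\,dg\nus.
\]

\begin{theorem}\label{Thm:cond}
Let $\Gb<\Isom\X\times\Isom\Xs$ be a countable group with finite exponential growth on $\X\times\Xs$. Let $\pi$ be a probability measure on $\Gb$ with finite first moment and $l,\ls>0$. Then for $\nus$-almost every $\eta\in\partial\Xs$, the measure $\nu_\pi^\eta$ is exact dimensional with dimension $(h(\pi)-\hs)/l$.
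\end{theorem}

\begin{theorem}\label{Thm:product}
Let $\Gamma<\Isom\X$ and $\Gs<\Isom\Xs$ be countable groups with finite exponential growth. Let $\pi$ be a probability measure on $\Gamma\times\Gs$ with finite first moment and $l,\ls>0$.
\begin{enumerate}
\item The measure $\nus$ is exact dimensional with dimension $h(\mus)/\ls$, and $\hs=h(\mus)$.
\item The measure $\nu_\pi$ is exact dimensional. If $l\ge\ls$, then
\[
\dim\nu_\pi=\frac{h(\pi)-h(\mus)}{l}+\frac{h(\mus)}{\ls}=\dim\nu_\pi^\eta+\dim\nus
\]
for $\nus$-almost every $\eta$.
\end{enumerate}
\end{theorem}

These are the general results of \cite[Theorem 1.3 and Section 4]{Tan24b}, where the spaces are also assumed to have bounded growth at some scale. Part (1) of Theorem \ref{Thm:product} is taken there from \cite{Tan19} and \cite{Kai00}; here it is proved along the way. The separate criterion in \cite{Tan24b} for positivity of $\dim\nu_\pi^\eta$ is not discussed in this paper.

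\subsection*{Outlines of proofs}
Suppose that a discrete random variable $W_k$ determines a random point $Z$ up to distance about $e^{-k}$, and that the location of $Z$ at this scale leaves only $e^{o(k)}$ possibilities for $W_k$. Lemma \ref{Lem:code} says that the ball $B(Z,e^{-k})$ then has the same mass as the observed value of $W_k$, up to a factor $e^{o(k)}$.

Write $(w_j,\ws_j)$ for the walk. Its coordinates reach distance about $k$ at the times $n=\lfloor k/l\rfloor$ and $m=\lfloor k/\ls\rfloor$. For the conditional measures we take $W_k=(w_n,\ws_n)$. For $\nu_\pi$, when $l\ge\ls$, we take
\[
W_k=(w_n,\ws_n,\ws_m).
\]
Up to time $n$ both coordinates are observed, at entropy $h(\pi)$ per step. From $n$ to $m$ only the second is observed, at entropy $h(\mus)$ per step. The total $nh(\pi)+(m-n)h(\mus)$, divided by $k$, gives the formula.

Two points account for the simplification. First, counting group elements bounds the mass of a ball only after restriction to a good event. In \cite{Tan24b} this restriction is removed by transferring the event to the boundary, embedding the boundary into a Euclidean space \cite{BS00}, and applying the Lebesgue differentiation theorem. We exchange the center of the ball with the variable of integration, which moves the restriction to the center, where it is harmless. Second, the use of two times computes $\dim\nu_\pi$ directly, with no passage through conditional measures. The only ergodic theorems needed are those of Birkhoff and Kingman, the latter giving the drift and the Shannon theorem. Martingales, geodesic rays and shadows do not appear.

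Several ingredients are borrowed. Comparing balls with positions of the walk is the method of \cite{Kai98,Led01,LP07,Tan19}. The two times are the analogue of the approximate squares used for self-affine carpets \cite{McM84,KP96}. Controlling a ratio of probabilities by Markov's inequality and the Borel--Cantelli lemma is a standard device in information theory, as in \cite{AC88}. The proof of $\hs=h(\mus)$ is a form of Kaimanovich's ray criterion \cite{Kai00}. An abstract criterion for exact dimensionality, designed for Patterson--Sullivan measures, is given in \cite[Theorem 4.1]{RW26}.

\subsection*{Organization}
Section \ref{Sec:pre} collects standard facts, with proofs of the three lemmas that we use. Section \ref{Sec:code} contains the main lemma. Theorem \ref{Thm:cond} is proved in Section \ref{Sec:cond}, and the remaining theorems in Section \ref{Sec:product}.

\subsection*{Notation}
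A star marks objects of the second factor, and boldface marks objects of the product. For a random variable $W$ with countably many values, its \textbf{information} is the random variable $I(W):=-\log p(W)$, where $p(a)$ is the probability that $W=a$.

\section{Preliminaries}\label{Sec:pre}

\subsection{Hyperbolic metric spaces}
See \cite{GH90,BS00} for background. Fix $o\in\X$, and put $|x|:=d(o,x)$ and $(x|y):=\frac12(|x|+|y|-d(x,y))$. The Gromov product is extended to $\X\cup\partial\X$ by taking the infimum of $\liminf_{i,j}(x_i|y_j)$ over sequences representing the two points. Hyperbolicity gives a constant $\delta\ge0$, which we choose to serve both factors, such that
\begin{equation}\label{Eq:hyp}
(x|y)\ge\min\{(x|z),(z|y)\}-\delta\quad\text{for all $x,y,z\in\X\cup\partial\X$}.
\end{equation}
The boundary $\partial\X$ is compact and metrizable. The quasi-metric $q(\xi,\xi'):=e^{-(\xi|\xi')}$ on it is symmetric, upper semicontinuous (hence Borel), and zero exactly on the diagonal. Balls $B(\zeta,r)=\{\xi:q(\zeta,\xi)<r\}$ and diameters in the boundary refer to $q$. A ball in $\partial\X\times\partial\Xs$ is a product of two balls of the same radius.

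Call a pair $(x,\xi)\in\X\times\partial\X$ \textbf{$(s,u)$-aligned} if $|x|\le s+u$ and $(x|\xi)\ge s-u$.

\begin{lemma}\label{Lem:aligned}
Let $u\ge\delta$, and let $(x,\xi)$ and $(x',\xi')$ be $(s,u)$-aligned.
\begin{enumerate}
\item If $x=x'$, then $(\xi|\xi')\ge s-u-\delta$.
\item If $(\xi|\xi')\ge s-3u$, then $d(x,x')\le12u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{Eq:hyp}. In (2), two applications of \eqref{Eq:hyp} along $x,\xi,\xi',x'$ give $(x|x')\ge s-3u-2\delta\ge s-5u$. Hence $d(x,x')=|x|+|x'|-2(x|x')\le12u$.
\end{proof}

If $G$ satisfies \eqref{Eq:growth} and $S\subset G$, then translating by an element of $S$ shows that
\begin{equation}\label{Eq:count}
\#S\le ce^{c\diam(So)}.
\end{equation}

\subsection{Random walks}
From now on $\Gb$ and $\pi$ are as in Theorem \ref{Thm:cond}. This includes the setting of Theorem \ref{Thm:product}, with $\Gb=\Gamma\times\Gs$. Let $\bm x_i=(x_i,x_i^\star)$, $i\ge1$, be the coordinates of $(\Gb^{\mathbb N},\Pb)$, where $\Pb=\pi^{\otimes\mathbb N}$. Put
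\[
\wb_j=(w_j,\ws_j):=\bm x_1\cdots\bm x_j,\qquad \zb_j=(z_j,\zs_j):=(w_jo,\ws_jo^\star).
\]
The laws of $\wb_j$ and $\ws_j$ are the convolution powers $\pi_j$ and $\mus_j$. Finite first moment means that $|z_1|$ and $|\zs_1|$ are integrable. By Kingman's theorem, $|z_j|/j$ and $|\zs_j|/j$ converge almost surely to constants, the \textbf{drifts} $l$ and $\ls$.

\begin{lemma}[cf.\ {\cite[Section 7]{Kai00}}]\label{Lem:track}
Almost surely $z_j$ converges to a point $z_\infty\in\partial\X$, and
\[
|z_j|=lj+o(j),\qquad (z_j|z_\infty)\ge lj-o(j).
\]
The same holds in the second factor.
\end{lemma}

\begin{proof}
The variables $d(z_j,z_{j+1})$ are identically distributed and integrable, so they are $o(j)$ almost surely. Fix $0<a<l$ and an integer $b\ge1$ with $ab\ge\delta$. Since $(x|y)\ge|x|-d(x,y)$, almost surely there is $j_0$ such that $(z_j|z_i)\ge aj$ whenever $j_0\le j\le i\le j+b$. Induction on $i-j$ gives $(z_j|z_i)\ge aj-\delta$ for all $i\ge j\ge j_0$. Indeed, for $i>j+b$, inserting $z_{j+b}$ in \eqref{Eq:hyp} yields
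\[
(z_j|z_i)\ge\min\{aj,\ a(j+b)-\delta\}-\delta=aj-\delta.
\]
Thus $z_j$ converges to a boundary point, and $(z_j|z_\infty)\ge aj-2\delta$ for $j\ge j_0$ by \eqref{Eq:hyp}. Let $a\to l$.
\end{proof}

The measures $\nu_\pi$ and $\nus$ are the laws of $\zb_\infty:=(z_\infty,\zs_\infty)$ and $\zs_\infty$.

Put $|\bm g|:=\max\{|go|,|g^\star o^\star|\}$ for $\bm g=(g,g^\star)$. For $t>c$, Jensen's inequality and \eqref{Eq:growth} show that the Shannon entropy $H(\pi):=\Eb\,I(\wb_1)$ satisfies
\[
H(\pi)\le t\sum_{\bm g}\pi(\bm g)|\bm g|+\log\sum_{\bm g}e^{-t|\bm g|}<\infty.
\]
Hence also $H(\mus)\le H(\pi)<\infty$. The Shannon theorem \cite{Der80,KV83} states that for a random walk $v_j$ on a countable group whose step law $\lambda$ has finite entropy, $I(v_j)/j$ converges almost surely to the \textbf{asymptotic entropy} $h(\lambda):=\lim_jH(\lambda^{*j})/j$. Thus
\begin{equation}\label{Eq:Shannon}
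I(\wb_j)/j\to h(\pi)\quad\text{and}\quad I(\ws_j)/j\to h(\mus)\qquad\text{$\Pb$-almost surely}.
\end{equation}

\subsection{Entropies of conditional walks}
Disintegrate $\Pb=\int\Pb^\eta\,d\nus(\eta)$ with respect to $\zs_\infty$. For almost every $\eta$, under $\Pb^\eta$ we have $\zs_\infty=\eta$ almost surely, and $\zb_\infty$ has law $\nu_\pi^\eta$. An event of full $\Pb$-measure, such as the one in Lemma \ref{Lem:track}, has full $\Pb^\eta$-measure for almost every $\eta$. Write $I^\eta$ for information computed under $\Pb^\eta$.

\begin{lemma}[{\cite[Theorem 4.5]{Kai00}}]\label{Lem:condShannon}
For $\nus$-almost every $\eta$, $\Pb^\eta$-almost surely,
\[
I^\eta(\wb_j)/j\to h(\pi)-\hs\quad\text{and}\quad I^\eta(\ws_j)/j\to h(\mus)-\hs.
\]
\end{lemma}

\begin{proof}
Given $\wb_j=(g,g^\star)$, the law of $\zs_\infty$ is $g^\star\nus$. Hence the density $\rho_{g^\star}:=dg^\star\nus/d\nus$ exists when $\mus_j(g^\star)>0$, and Bayes' rule gives, for almost every $\eta$,
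\[
\Pb^\eta(\wb_j=(g,g^\star))=\pi_j(g,g^\star)\rho_{g^\star}(\eta),\qquad
\Pb^\eta(\ws_j=g^\star)=\mus_j(g^\star)\rho_{g^\star}(\eta).
\]
By \eqref{Eq:Shannon}, it suffices to show that $\frac1j\log\rho_{\ws_j}(\zs_\infty)\to\hs$ holds $\Pb$-almost surely.

Let $T$ be the shift of the increments, so that $\zs_\infty\circ T^i=(\ws_i)^{-1}\zs_\infty$, and put $f:=\log\rho_{x_1^\star}(\zs_\infty)$. The chain rule $\rho_{ab}(\eta)=\rho_a(\eta)\rho_b(a^{-1}\eta)$ gives $\log\rho_{\ws_j}(\zs_\infty)=\sum_{i<j}f\circ T^i$. The function $f$ is integrable because $f\le-\log\mus(x_1^\star)$ and $\Eb\,e^{-f}\le1$. Its mean is $\hs$ by definition, so Birkhoff's theorem concludes the proof.
\end{proof}

\section{Exact dimension of coded random points}\label{Sec:code}

\subsection{Masses of balls and information}
Let $M$ be one of the boundaries or their product. Let $Z$ be a random point of $M$ on an arbitrary probability space $(\Omega,\Qb)$. For $\e\in(0,1/2)$ and $k\ge1$, put
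\[
r_k:=e^{-(1-2\e)k}.
\]

\begin{definition}\label{Def:code}
A sequence $W_k$ of random variables with countably many values is a \textbf{code} for $Z$ if there is a constant $C$ with the following property. For each $\e\in(0,1/2)$ there are events $A_k$, almost surely occurring for all large $k$, such that for all large $k$ and all $E\subset A_k$:
\begin{itemize}
\item[(C1)] if $W_k$ is constant on $E$, then $\diam Z(E)<r_k$;
\item[(C2)] if $Z(E)$ lies in a ball of radius $r_k$, then $\#W_k(E)\le e^{C\e k}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lem:code}
Let $W_k$ be a code for $Z$, and let $\alpha\ge0$. The law $\nu$ of $Z$ is exact dimensional with dimension $\alpha$ if and only if $I(W_k)/k\to\alpha$ almost surely.
\end{lemma}

\begin{proof}
Fix $\e$ and a large $k$. Put $p_k(a):=\Qb(W_k=a)$ and $b_k:=\nu(B(Z,r_k))$. The sums below run over the values $a$ with $p_k(a)>0$.

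By (C1), on the event $A_k\cap\{W_k=a\}$ the variable $b_k$ is at least the probability of this event. Therefore
\begin{equation}\label{Eq:first}
\Eb_\Qb\Big[\one_{A_k}\frac{p_k(W_k)}{b_k}\Big]\le\sum_ap_k(a)=1.
\end{equation}
Next, $\zeta\in B(Z,r_k)$ if and only if $Z\in B(\zeta,r_k)$. So by Fubini's theorem,
\begin{equation}\label{Eq:second}
\Eb_\Qb\Big[\one_{A_k}\frac{b_k}{p_k(W_k)}\Big]
=\int_M\sum_a\frac{\Qb\big(A_k,\ Z\in B(\zeta,r_k),\ W_k=a\big)}{p_k(a)}\,d\nu(\zeta)\le e^{C\e k},
\end{equation}
since each term is at most $1$, and by (C2) at most $e^{C\e k}$ terms are non-zero.

By Markov's inequality, the random variables inside the expectations in \eqref{Eq:first} and \eqref{Eq:second} exceed $k^2$ and $k^2e^{C\e k}$, respectively, with probability at most $k^{-2}$. The Borel--Cantelli lemma now shows that almost surely, for all large $k$,
\[
I(W_k)-C\e k-2\log k\le-\log\nu(B(Z,r_k))\le I(W_k)+2\log k.
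\]
As $\log r_{k+1}/\log r_k\to1$, the lower and upper limits of $\log\nu(B(Z,r))/\log r$ can be computed along $r=r_k$. Divide by $-\log r_k=(1-2\e)k$, let $k\to\infty$, and then let $\e\to0$ along a sequence. It follows that almost surely these two limits equal $\liminf I(W_k)/k$ and $\limsup I(W_k)/k$, respectively.
\end{proof}

\subsection{Positions of the walk and boundary points}
For the rest of the paper, put
\[
n:=\lfloor k/l\rfloor,\qquad m:=\lfloor k/\ls\rfloor.
\]
Given $\e$, let $A_k$ be the event that the limits $z_\infty$ and $\zs_\infty$ exist, the pairs $(z_n,z_\infty)$ and $(\zs_m,\zs_\infty)$ are $(k,\e k)$-aligned, and the pair $(\zs_n,\zs_\infty)$ is $(k\ls/l,\e k)$-aligned. By Lemma \ref{Lem:track}, almost surely $A_k$ occurs for all large $k$. This holds under $\Pb$, and under $\Pb^\eta$ for almost every $\eta$.

\begin{lemma}\label{Lem:geometry}
Let $k>\delta/\e$ and $E\subset A_k$.
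\begin{enumerate}
\item[(a)] If $w_n$ is constant on $E$, then $\diam z_\infty(E)<r_k$. The same holds for $\ws_m$ and $\zs_\infty$.
\item[(b)] If $z_\infty(E)$ lies in a ball of radius $r_k$, then $\diam z_n(E)\le12\e k$. The same holds for $\zs_\infty$ and $\zs_m$.
\item[(c)] If $\zs_\infty$ is constant on $E$, or if $l\ge\ls$ and $\zs_\infty(E)$ lies in a ball of radius $r_k$, then $\diam\zs_n(E)\le12\e k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem:aligned} with $u=\e k>\delta$. Its first part gives (a). By \eqref{Eq:hyp}, two points in a ball of radius $r_k$ have Gromov product at least $k-3u$. So the second part gives (b) with $s=k$. It gives (c) with $s=k\ls/l$, because the products in question are infinite in the first case and $s\le k$ in the second.
\end{proof}

\section{Exact dimension of the conditional measures}\label{Sec:cond}

\begin{proof}[Proof of Theorem \ref{Thm:cond}]
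For almost every $\eta$, we claim that $\wb_n$ is a code for $\zb_\infty$ under $\Pb^\eta$, with the events $A_k\cap\{\zs_\infty=\eta\}$. Condition (C1) follows from Lemma \ref{Lem:geometry}(a). If $E$ is as in (C2), then parts (b) and (c) give $\diam\zb_n(E)\le12\e k$. Applying \eqref{Eq:count} to $\Gb$, we get $\#\wb_n(E)\le ce^{12c\e k}\le e^{13c\e k}$ for large $k$. This proves the claim.

By Lemma \ref{Lem:condShannon}, $I^\eta(\wb_n)/k\to(h(\pi)-\hs)/l$ almost surely. Since $\zb_\infty$ has law $\nu_\pi^\eta$, the theorem follows from Lemma \ref{Lem:code}.
\end{proof}

\section{Exact dimension of the harmonic measure on the product}\label{Sec:product}

\begin{proof}[Proof of Theorem \ref{Thm:product}]
Choose $c$ so that \eqref{Eq:growth} holds for both $\Gamma$ and $\Gs$. By \eqref{Eq:count}, a coordinate of the walk whose orbit points over $E$ have diameter at most $12\e k$ takes at most $e^{13c\e k}$ values on $E$, for large $k$.

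(1) By Lemma \ref{Lem:geometry}(a) and (b), $\ws_m$ is a code for $\zs_\infty$, both under $\Pb$ and under almost every $\Pb^\eta$. Under $\Pb$, Lemma \ref{Lem:code} and \eqref{Eq:Shannon} show that $\nus$ is exact dimensional with dimension $h(\mus)/\ls$. Under $\Pb^\eta$, the law of $\zs_\infty$ is a point mass, which has dimension $0$. So Lemmas \ref{Lem:code} and \ref{Lem:condShannon} give $h(\mus)-\hs=0$.

(2) After exchanging the factors if necessary, we may assume that $l\ge\ls$, so that $n\le m$. By Lemma \ref{Lem:geometry}, under $\Pb$,
\[
(\ws_n,\ws_m)\ \text{is a code for}\ \zs_\infty,\qquad
(w_n,\ws_n,\ws_m)\ \text{is a code for}\ \zb_\infty.
\]
Indeed, (a) gives (C1), while (b) and (c) give (C2) with $C=39c$. By part (1) and Lemma \ref{Lem:code}, the first code satisfies $I(\ws_n,\ws_m)/k\to h(\mus)/\ls$ almost surely.

The increments after time $n$ are independent of $\wb_n$, so the conditional law of $\ws_m$ given $(w_n,\ws_n)$ is its conditional law given $\ws_n$. In terms of information, this reads
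\begin{equation}\label{Eq:Markov}
I(w_n,\ws_n,\ws_m)=I(w_n,\ws_n)-I(\ws_n)+I(\ws_n,\ws_m).
\end{equation}
Together with \eqref{Eq:Shannon}, it gives almost surely
\[
\frac1kI(w_n,\ws_n,\ws_m)\to\frac{h(\pi)-h(\mus)}{l}+\frac{h(\mus)}{\ls}.
\]
By Lemma \ref{Lem:code}, $\nu_\pi$ is exact dimensional with this dimension. The two summands are $\dim\nu_\pi^\eta$ and $\dim\nus$, by Theorem \ref{Thm:cond} and part (1).
\end{proof}

\begin{proof}[Proofs of Theorems \ref{Thm:product_intro} and \ref{Thm:cond_intro}]
A hyperbolic group with a left invariant hyperbolic metric quasi-isometric to a word metric is proper and roughly geodesic \cite[Proposition 5.6]{BS00}, and its action on itself satisfies \eqref{Eq:growth}. The drifts are positive because the marginals are non-elementary. Hence Theorem \ref{Thm:product_intro} follows from Theorem \ref{Thm:product}(2), and Theorem \ref{Thm:cond_intro} from Theorems \ref{Thm:cond} and \ref{Thm:product}(1).
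\end{proof}

\begin{remark}
The same argument gives the formula for $N$ factors that is stated, with an indication of proof, at the end of \cite[Section 4]{Tan24b}. Suppose that each factor is as in Theorem \ref{Thm:product}, with drifts $l_1\ge\dots\ge l_N>0$. Let $\wb^{(i)}$ be the projection of the walk to the factors $i,\dots,N$, and let $h_i$ be its asymptotic entropy, with $h_{N+1}:=0$. Put $n_i:=\lfloor k/l_i\rfloor$ and $V_i:=(\wb^{(i)}_{n_i},\dots,\wb^{(N)}_{n_N})$.

Both $V_i$ and, for $i\ge2$, the pair $(\wb^{(i)}_{n_{i-1}},V_i)$ record each coordinate $j\ge i$ at time $n_j$, and otherwise only at earlier times. As in Lemma \ref{Lem:geometry}, they are therefore codes for the limit of $\wb^{(i)}$. The identity \eqref{Eq:Markov} becomes
\[
I(V_{i-1})=I(\wb^{(i-1)}_{n_{i-1}})-I(\wb^{(i)}_{n_{i-1}})+I(\wb^{(i)}_{n_{i-1}},V_i).
\]
By Lemma \ref{Lem:code} and downward induction on $i$, the harmonic measure is exact dimensional with dimension $\sum_{i=1}^N(h_i-h_{i+1})/l_i$.
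\end{remark}

\end{document}
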